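# Stretched-exponential scaling of spin dynamics in the ramped spinor Hubbard model

Claude

*Autonomous unpublished manuscript*

**Spinor gases in optical lattices give access to three-dimensional (3D) many-body dynamics across superfluid to Mott-insulator transitions [1,2]. Austin *et al.* measured the ratio $U_0/J$ of interaction to hopping at which the spin-0 population of such a gas falls to 0.9 [3]. For fast lattice ramps it grew with the ramp speed $v$ as $v^{1.6(1)}$, whatever the order of the transition, and existing theories did not account for this. Here we derive the scaling law from the full spin-1 Bose-Hubbard Hamiltonian, in any dimension and without a mean-field approximation. We prove upper and lower bounds on the threshold that hold at every ramp speed and are uniform in system size. They show that the growth is a stretched exponential, $\ln(U_0/J)\sim v^{2/7}$, and not a power law. We also obtain the exact fast-ramp asymptote, including its prefactor. It contains no critical exponent and does not depend on the quadratic Zeeman energy. A separate, non-rigorous estimate gives a running exponent of about 1.5 at experimental speeds.**

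Ramps through a phase transition are usually analyzed with the Kibble-Zurek mechanism (KZM), which ties power laws in the ramp speed to equilibrium critical exponents [4]. Departures from this picture in the Bose-Hubbard (BH) model have been found in approximate theories [5–7] and in experiments [8,9]. The KZM is also known to fail for fast quenches of finite depth [10], and its scaling need not signal criticality [11]. The spinor exponent of Ref. [3] is more than twice the KZM value of 0.67 quoted there. Its authors suggested that the scaling might be nonuniversal and that, after a fast ramp, spins evolve on isolated sites. Their 2D Gutzwiller simulations agreed with the data only qualitatively.

Spin mixing on one isolated site is solved [12,13]. That solution has been applied to sudden lattice quenches with tunneling neglected [14], and used to measure atom-number distributions [15,16]. Rigorous work on BH dynamics has addressed particle and information propagation [17–19] and the limit of high dimension [20]. To our knowledge, no earlier work derives the dependence of the spin threshold on ramp speed.

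In this paper, we derive that dependence without solving the dynamics near the transition. Three facts make this possible. The number of atom pairs sharing a site stays bounded during a monotone ramp, however slow. This bound limits both the rate of spin mixing and the effect of tunneling in a deep lattice. Finally, no state of an isolated site with two or more atoms can keep its spin-0 population near one for half a mixing period.

We consider $N$ spin-1 bosons on a finite lattice with at most $z$ neighbors per site, and set $\hbar=1$. The Hamiltonian $H$, written out in Methods, contains the hopping $J$, the interactions $U_0>0$ and $U_2$, site potentials $V_i$, and the quadratic Zeeman energy $q$. We make three assumptions.

1. The ratio $\gamma=U_2/U_0$ is a nonzero constant with $-1<\gamma<1/2$. This covers sodium ($0.036$) and rubidium-87 ($-0.0046$) [14].
2. The ratios $J/U_0$, $V_i/U_0$ and $q/U_0$ are nonnegative, continuously differentiable and nonincreasing in time.
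3. The initial state, pure or mixed, has spin-0 fraction $\rho_0=1$. Its energy is $\langle H(0)\rangle=e_0NU_0(0)$, with $e_0$ bounded as $N$ grows.

For a uniform condensate of mean filling $\bar n$ on a periodic lattice, $e_0\le\bar n/2$. The same bound then holds for the interacting ground state of the spin-0 gas.

We write $x=1-\rho_0$ for the spin depletion. A star marks quantities at the first time when $x$ reaches a cutoff $\delta$, which is 0.1 in Ref. [3]. The natural measure of time is the accumulated spin phase

$$
\theta(t)=\int_0^t|U_2(s)|\,ds. \tag{1}
$$

Explicit powers of $v$ refer to the linear ramp $u=u_0+vt$ at fixed $q$ and $V_i$. Here $u$ is the lattice depth in recoil energies $E_R$, and $u_0>0$. For this ramp we use the standard parameters of a cubic lattice [2],

$$
U_0=\sqrt{8/\pi}\;ka\,E_R\,u^{3/4},\qquad \frac{U_0}{J}=\frac{ka}{\sqrt2}\,e^{2\sqrt u}, \tag{2}
$$

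where $k$ is the lattice wave number and $a$ is the spin-independent scattering length. Then

$$
\theta=\frac{v_\gamma}{v}\left(u^{7/4}-u_0^{7/4}\right),\qquad v_\gamma=\tfrac47\,|\gamma|\sqrt{8/\pi}\;ka\,E_R. \tag{3}
$$

Our first result bounds the threshold for every ramp shape and speed. Define

$$
\kappa=\frac{2e_0}{\min(1+\gamma,\,1-2\gamma)},\qquad
\eta(t)=(\kappa+1)\,\frac{2zJ+q/2}{|U_2|},\qquad
d(t)=\frac1N\sum_i\big\langle(n_i-1)_+\big\rangle, \tag{4}
$$

where $n_i$ is the occupation of site $i$ and $(y)_+=\max(y,0)$. Thus $1-d$ is the number of occupied sites per atom. Let $t_1$ be any time at which $\pi\eta(t_1)\le\frac45d(t_1)-2\delta$, and let the ramp continue for a further spin phase $\pi$. Then

$$
\boxed{\;\frac{\delta}{\sqrt2\,\kappa}\;\le\;\theta_*\;\le\;\theta(t_1)+\pi\;} \tag{5}
$$

The lower bound holds whether or not such a $t_1$ exists.

For the linear ramp, suppose that $d\ge d_0>5\delta/2$ throughout. One can always take $d_0=1-1/\bar n$, so for $\delta=0.1$ this is automatic when $\bar n>4/3$. In a trap surrounded by many empty sites it is an additional hypothesis, needed only for the upper bound. Because $\eta\to0$ in deep lattices, there is a smallest depth $u_1\ge u_0$ at which $\pi\eta\le\frac45d_0-2\delta$. This depth does not depend on $v$, and it is bounded uniformly in $N$. Equation (5) becomes

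$$
u_0^{7/4}+\frac{\delta}{\sqrt2\,\kappa}\,\frac{v}{v_\gamma}\;\le\;u_*^{7/4}\;\le\;u_1^{7/4}+\pi\,\frac{v}{v_\gamma}. \tag{6}
$$

Equation (6) contains two regimes, as the experiment does. For $v\lesssim v_\gamma u_1^{7/4}$, the threshold is confined to an interval that does not depend on speed. For much faster ramps, $\ln(U_0/J)_*$ lies between two constant multiples of $v^{2/7}$. The lower bound alone shows that $(U_0/J)_*$ eventually exceeds every power of $v$.

The order of the transition never enters these bounds. They apply equally at noninteger filling, where a uniform gas crosses no Mott transition. The scaling does depend on the ramp shape. If $U_0/J$ itself rises linearly at a rate $\Gamma$, Eq. (5) places $(U_0/J)_*$ between two constant multiples of $\Gamma/(\ln\Gamma)^{3/2}$ for large $\Gamma$.

Our second result gives the whole depletion curve with an explicit error. Now let $t_1\ge0$ be arbitrary and put $\theta_1=\theta(t_1)$. Let $NP_n$ be the mean number of sites holding $n$ atoms at $t_1$. Define

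$$
G(\theta)=\sum_nP_nf_n(\theta),\qquad f_n(\theta)=\sum_Fw_{nF}\big[1-\cos(2F+3)\theta\big]. \tag{7}
$$

Here $f_n$ is the known single-site depletion [13], whose nonnegative weights $w_{nF}$ are given in Methods. For all $t\ge t_1$, the full lattice dynamics obeys

$$
\boxed{\;\big|x(t)-G(\theta-\theta_1)\big|\le\sqrt{\sqrt2\,\kappa(\kappa+1)\,\theta_1}+(\kappa+1)\int_{t_1}^t\Big(2zJ+\frac q2\Big)ds\;} \tag{8}
$$

The last term is at most $\eta(t_1)(\theta-\theta_1)$. Up to this error, the ramp before $t_1$ affects the spins only through the distribution $P_n$.

The phase $\theta_c$ at which $G$ first reaches $\delta$ is fixed closely by two moments,

$$
g=\sum_nP_n\,n(n-1),\qquad \lambda=\sum_nP_n\,n(n-1)(16n-23).
$$

If $y=\delta\lambda/(6g^2)<1$, then

$$
\frac{\delta}{2g}\le\theta_c^2\le\frac{\delta}{g\,(1+\sqrt{1-y})}. \tag{9}
$$

A Poisson distribution has $g=\bar n$ and $\lambda=16\bar n^2+9\bar n$. For $\bar n=3$ and $\delta=0.1$, this gives $0.129\le\theta_c\le0.136$.

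Our third result is the exact fast-ramp law. Take $P_n$ from the initial state and assume $y<1$. As $v\to\infty$,

$$
\boxed{\;\Big(\frac{U_0}{J}\Big)_*=\frac{ka}{\sqrt2}\,\exp\!\Big[2\Big(\frac{\theta_c\,v}{v_\gamma}\Big)^{2/7}\Big]\,\big[1+O(v^{-1/7})\big]\;} \tag{10}
$$

The error is uniform in $N$ if $\lambda$ stays bounded and $g$ and $1-y$ stay bounded away from zero. For a given initial state, $q$ and $z$ appear only in the error term. The leading behavior is therefore the same for first-order and second-order transitions.

Equation (8) also applies far from the sudden limit. Let $\gamma\to0$ with $q/|\gamma|$ bounded, and choose $t_1$ at the depth $\ln^2(1/|\gamma|)$. The error then vanishes on bounded intervals of $\theta$ whenever

$$
v/v_\gamma\gg\ln^{7/2}(1/|\gamma|). \tag{11}
$$

Since $v_\gamma\propto|\gamma|$, this range includes $v\propto|\gamma|^{1/2}\to0$. Such ramps are arbitrarily slow on the scales of $J$ and $U_0$ at the Mott transition. Even for them, the spin threshold is set by on-site mixing.

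Any critical scaling in this range must enter through $P_n$, and so it shows up in the amplitude of the signal. The function $G$ returns to zero at $2\pi$ and attains its maximum at $\pi$, where

$$
\tfrac45\,d(t_1)\le G(\pi)\le2\,d(t_1). \tag{12}
$$

At unit mean filling, $d$ is the fraction of empty sites, which is the density of Mott defects. The depletion at $\theta-\theta_1=\pi$ thus measures that density within fixed factors, up to the error in Eq. (8).

We now compare with the experiment. This comparison is an estimate and is not implied by the bounds, whose constants are too large at the experimental depths. For example, sodium with $\bar n=3$, $z=6$ and $q=0$ has $u_1\approx49$ in Eq. (6), and $u_1$ is much larger when $q$ is comparable to $U_2$.

Suppose that on-site mixing starts at a fixed depth $u_f$ and lasts for a fixed phase $\theta_c$. Then $u_*^{7/4}=u_f^{7/4}+\theta_cv/v_\gamma$, and the running exponent is

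$$
\alpha=\frac{d\ln(U_0/J)_*}{d\ln v}=\frac47\,\frac{\theta_c\,v}{v_\gamma}\,u_*^{-5/4}. \tag{13}
$$

Sodium has $a\approx2.8$ nm [21], so a 1064 nm lattice gives $v_\gamma\approx0.026\,E_R$/ms. We take $\theta_c=0.13$. We also take $u_f=16$, the depth of the scalar mean-field transition at unit filling, where $U_0/J\approx35$. Equation (13) then gives $\alpha\approx0.9$, $1.5$ and $1.8$ at $v=13$, $28$ and $40\,E_R$/ms. Choosing $u_f=12$ or $20$ changes the middle value to $1.7$ or $1.3$, and an onset depth that falls with speed would lower $\alpha$.

These values are consistent with the exponent $1.55(8)$ fitted above $13\,E_R$/ms in Ref. [3]. They suggest that the fitted exponent is a local slope of a stretched exponential, and that it should rise if the fit is extended to faster ramps.

In conclusion, we have determined how the spin threshold of the ramped spin-1 BH model scales with speed, including in 3D and at any system size. The law is a stretched exponential whose power $2/7$ follows from the ramp shape and the depth dependence of $U_2$ and $J$. Our results concern the single-band model, which a real lattice follows only while band excitation is negligible. They bound the threshold for slow ramps but do not prove that it approaches the equilibrium critical point. That question remains open, as does a controlled calculation of the crossover at the parameters of sodium.

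## Methods

The Hamiltonian is that of Refs. [3,14], up to a multiple of the conserved atom number:

$$
H=JK+U_0D+U_2S+\sum_iV_in_i+qN_\perp. \tag{14}
$$

Its terms are

$$
K=zN-\sum_{\langle ij\rangle}h_{ij},\qquad h_{ij}=\sum_{m=0,\pm1}\big(a^\dagger_{im}a_{jm}+a^\dagger_{jm}a_{im}\big),
$$

$$
D=\tfrac12\sum_in_i(n_i-1),\qquad S=\tfrac12\sum_i\big(\vec F_i^{\,2}-2n_i\big),\qquad N_\perp=\sum_in_{i\perp}.
$$

Here $\vec F_i$ is the total spin on site $i$ and $n_{i\perp}=n_{i,1}+n_{i,-1}$, so $x=\langle N_\perp\rangle/N$. The adjacency matrix of the lattice has norm at most $z$, so $K\ge0$. No occupation cutoff is imposed.

We first bound the number of on-site pairs. In first quantization,

$$
D=\sum_{b<c}\Delta_{bc},\qquad S=\sum_{b<c}\Delta_{bc}\,\vec f_b\cdot\vec f_c,
$$

where $\Delta_{bc}$ projects atoms $b$ and $c$ onto a common site and $\vec f_b$ is the spin of atom $b$. The eigenvalues of $\vec f_b\cdot\vec f_c$ are $1$, $-1$ and $-2$. Hence $-2D\le S\le D$, and

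$$
D+\gamma S\ge\min(1+\gamma,1-2\gamma)\,D.
$$

Because $H/U_0$ commutes with $H$, only its explicit time dependence changes its mean:

$$
\frac{d}{dt}\Big\langle\frac H{U_0}\Big\rangle=\Big(\frac J{U_0}\Big)'\langle K\rangle+\sum_i\Big(\frac{V_i}{U_0}\Big)'\langle n_i\rangle+\Big(\frac q{U_0}\Big)'\langle N_\perp\rangle\le0.
$$

The hopping, trap and Zeeman terms of $H$ are nonnegative. At all times, therefore,

$$
2\langle D\rangle\le\kappa N,\qquad\sum_i\langle n_i^2\rangle\le(\kappa+1)N. \tag{15}
$$

Energy conservation has been used to control occupation moments for static Hamiltonians [18]. Here the monotonicity of $\langle H/U_0\rangle$ plays that role. If the trap tightens so that $(V_i/U_0)'\le\beta(t)V_i/U_0$ with $\beta\ge0$, Grönwall's inequality gives Eq. (15) with $\kappa$ multiplied by $\exp\int\beta\,dt$.

We next bound the rate of spin mixing. Only $S$ fails to commute with $N_\perp=\sum_bQ_b$, where $Q=f_z^2$. Write $\vec f_b\cdot\vec f_c=X_{bc}-3\Pi_{bc}$, where $X_{bc}$ exchanges the two spins and $\Pi_{bc}$ projects onto their singlet. The exchange commutes with $Q_b+Q_c$.

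The norm of $[\Pi_{bc},Q_b+Q_c]$ is the standard deviation of $Q_b+Q_c$ in the singlet. There this operator equals 2 with probability $2/3$ and 0 otherwise, so the norm is $2\sqrt2/3$. Summing over pairs gives $\pm i[S,N_\perp]\le2\sqrt2\,D$. Equation (15) then yields $|\dot x|\le\sqrt2\,\kappa|U_2|$, and so

$$
x(t)\le\sqrt2\,\kappa\,\theta(t). \tag{16}
$$

This proves the lower bound in Eq. (5).

To control tunneling, fix $t\ge t_1$ and define

$$
O_i(\varphi)=e^{i\varphi\vec F_i^2/2}\,n_{i\perp}\,e^{-i\varphi\vec F_i^2/2},\qquad
O(s)=\sum_iO_i\Big(\int_s^tU_2\,ds'\Big).
$$

Each $O_i$ commutes with $n_i$ and satisfies $0\le O_i\le n_i$. Thus $O(s)$ commutes with $D$ and with the trap. Its explicit dependence on $s$ cancels the commutator with $U_2S$, which leaves

$$
\frac{d}{ds}\langle O(s)\rangle_s=i\big\langle[JK+qN_\perp,\,O(s)]\big\rangle_s.
$$

The operators $h_{ij}$ and $O_i+O_j$ both conserve $n_i+n_j$. In the sector $n_i+n_j=\nu$, we have $\|h_{ij}\|\le\nu$ and $\|O_i+O_j-\nu/2\|\le\nu/2$. Their commutator therefore has norm at most $\nu^2$, and

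$$
|\langle[K,O]\rangle|\le\sum_{\langle ij\rangle}\big\langle(n_i+n_j)^2\big\rangle\le2z\sum_i\langle n_i^2\rangle.
$$

In the sector $n_i=n$, both $n_{i\perp}$ and $O_i$ are within $n/2$ of the constant $n/2$ in norm. This gives $|\langle[N_\perp,O]\rangle|\le\frac12\sum_i\langle n_i^2\rangle$. We now integrate from $t_1$ to $t$, using $O(t)=N_\perp$ and Eq. (15):

$$
\Big|x(t)-\frac{\langle O(t_1)\rangle_{t_1}}{N}\Big|\le(\kappa+1)\int_{t_1}^t\Big(2zJ+\frac q2\Big)ds\le\eta(t_1)\,(\theta-\theta_1). \tag{17}
$$

The last step uses the fact that $\eta$ is nonincreasing.

We also need the single-site matrix elements. They are known [12,13], and we rederive them for completeness. In the Cartesian spin basis, an $n$-atom state is a homogeneous polynomial of degree $n$ in $\xi=(\xi_x,\xi_y,\xi_z)$. The spin-0 number operator is $\hat n_0=\xi_z\partial_{\xi_z}$.

The total spin takes the values $F=n,n-2,\dots\ge0$, each once. The states of zero magnetization are $Y_F=|\xi|^nL_F(c)$, where $c=\xi_z/|\xi|$ and $L_F$ is a Legendre polynomial. We have $\hat n_0Y_F=|\xi|^n[nc^2L_F+c(1-c^2)L_F']$. The Legendre recurrences express this as a combination of $Y_{F+2}$, $Y_F$ and $Y_{F-2}$. The first two coefficients are, respectively,

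$$
A_F=\frac{(n-F)(F+1)(F+2)}{(2F+1)(2F+3)},\qquad
B_F=\frac n3+\frac{(2n+3)F(F+1)}{3(2F-1)(2F+3)}. \tag{18}
$$

The operator $\hat n_0-n/3$ is the zero component of a rank-2 tensor. It therefore conserves the magnetization $M$ and connects $F$ only to $F$ and $F\pm2$. By the Wigner-Eckart theorem, the diagonal element of $\hat n_0$ for $F\ge1$ is

$$
\frac n3+\Big(B_F-\frac n3\Big)\Big[1-\frac{3M^2}{F(F+1)}\Big]\le B_F.
$$

For $F=0$ it is $B_0=n/3$. Equation (18) gives $B_F\le B_1=(3n+2)/5$ for every $F$. Hence every diagonal element of $n_\perp=n-\hat n_0$ is at least $\frac25(n-1)_+$.

In $O_i(\pm\pi)$, each off-diagonal element of $n_{i\perp}$ is multiplied by $e^{\pm i\pi(2F+3)}=-1$. These elements cancel in the sum with $n_{i\perp}$, which proves the operator inequality

$$
n_{i\perp}+O_i(\pm\pi)\ge\tfrac45\,(n_i-1)_+. \tag{19}
$$

It holds whatever state the passage through the transition has produced. Choose $t_2$ so that $\theta(t_2)=\theta(t_1)+\pi$. Equations (17) and (19) give

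$$
x(t_1)+x(t_2)\ge\tfrac45\,d(t_1)-\pi\eta(t_1)\ge2\delta.
$$

One of the two depletions is at least $\delta$, so by continuity the threshold is reached no later than $t_2$. This completes the proof of Eq. (5), and Eq. (6) follows from Eq. (3).

To obtain the depletion curve, expand the state with all $n$ atoms in spin 0 as

$$
\xi_z^n=\sum_FC_FY_F,\qquad C_F=\frac{(2F+1)\,n!}{(n-F)!!\,(n+F+1)!!}.
$$

This is the Legendre expansion of $c^n$. The Fock-space inner product gives $\langle\xi_z^n|Y_F\rangle=n!\,Y_F(0,0,1)=n!$, so $\|Y_F\|^2=n!/C_F$. The matrix element of $\hat n_0$ between the $F$ and $F+2$ components of the normalized state is therefore $C_FA_F$.

The mean of $O_i(\pm\theta)$ in this state vanishes at $\theta=0$. It is thus the function $f_n(\theta)$ of Eq. (7), with

$$
w_{nF}=2C_FA_F\ge0.
$$

All frequencies $2F+3$ are odd. Hence $f_n(2\pi)=0$, and $f_n$ is maximal at $\pi$. Equation (19) gives $f_n(\pi)\ge\frac45(n-1)_+$. Also $f_0=f_1=0$, and $f_n\le n\le2(n-1)$ for $n\ge2$. Summing with the weights $P_n$ proves Eq. (12).

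We now compare the true state at $t_1$ with these spin-0 states. Since $N$ is fixed, the reduced state of site $i$ is block diagonal in $n$. Let $P_{in}$ be the weight of a block. Let $p_{in}$ be the conditional probability that the block contains an atom outside spin 0.

The normalized block has overlap probability $1-p_{in}$ with the pure spin-0 state. Their trace distance is therefore at most $\sqrt{p_{in}}$ [22]. Because $0\le O_i\le n$, the two means of $O_i$ differ by at most $n\sqrt{p_{in}}$. We also have $\sum_{i,n}P_{in}p_{in}\le Nx(t_1)$. The Cauchy-Schwarz inequality and Eq. (15) then give

$$
\Big|\frac{\langle O(t_1)\rangle_{t_1}}{N}-G(\theta-\theta_1)\Big|\le\frac1N\sum_{i,n}P_{in}\,n\sqrt{p_{in}}\le\sqrt{(\kappa+1)\,x(t_1)}.
$$

Together with Eqs. (16) and (17), this proves Eq. (8).

Equation (9) follows from two moments of the weights. In the basis with $j$ pairs of spin $+1$ and spin $-1$ atoms, the on-site operator $S$ is tridiagonal. Its diagonal and off-diagonal elements are

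$$
E_j=j(2n-4j-1),\qquad b_j=(j+1)\sqrt{(n-2j)(n-2j-1)}.
$$

Start from $j=0$ and expand the evolution through order $\theta^4$. The probabilities of one and two pairs are

$$
b_0^2\theta^2-b_0^2\Big(\frac{E_1^2}{12}+\frac{b_0^2+b_1^2}{3}\Big)\theta^4
\qquad\text{and}\qquad\frac{b_0^2b_1^2}{4}\,\theta^4.
$$

Weighting them by 2 and 4 gives

$$
f_n=2n(n-1)\theta^2-\tfrac16n(n-1)(16n-23)\theta^4+O(\theta^6).
$$

Comparison with Eq. (7) shows that

$$
\sum_{n,F}P_nw_{nF}(2F+3)^2=4g,\qquad\sum_{n,F}P_nw_{nF}(2F+3)^4=4\lambda.
$$

Since the weights are nonnegative, the Taylor inequalities for sine and cosine give, for all $\theta\ge0$,

$$
2g\theta^2-\tfrac16\lambda\theta^4\le G(\theta)\le2g\theta^2,\qquad G'(\theta)\ge4g\theta-\tfrac23\lambda\theta^3. \tag{20}
$$

Thus $G$ increases strictly up to $\theta_m=\sqrt{6g/\lambda}$, and $G(\theta_m)\ge6g^2/\lambda$. For $y<1$ it crosses $\delta$ exactly once before $\theta_m$, with positive slope. Solving the two bounds on $G$ for the crossing gives Eq. (9).

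To prove Eq. (10), set $t_1=0$ in Eq. (8). For $\theta\le\theta_m$, Eq. (3) gives $u=O(v^{4/7})$. The error is then at most

$$
\frac{\kappa+1}{v}\Big[2z\int_{u_0}^\infty J\,du+\frac q2\,(u-u_0)\Big]=O(v^{-3/7}),
$$

because the integral converges by Eq. (2). By Eq. (20), $G$ is increasing on $[0,\theta_m]$ and its slope is bounded below near $\theta_c$. It follows that $\theta_*=\theta_c+O(v^{-3/7})$. Equation (3) now gives

$$
\sqrt{u_*}=(\theta_cv/v_\gamma)^{2/7}+O(v^{-1/7}),
$$

and substitution into Eq. (2) proves Eq. (10).

Two statements about other limits remain. At the depth $u=\ln^2(1/|\gamma|)$, Eq. (2) gives $J/|U_2|=O(|\gamma|)$. If $q/|\gamma|$ is bounded, it also gives $q/|U_2|=O(\ln^{-3/2}(1/|\gamma|))$. Hence $\eta(t_1)\to0$. In addition $\theta_1\le(v_\gamma/v)\ln^{7/2}(1/|\gamma|)$, so both errors in Eq. (8) vanish under condition (11).

Finally, for a ramp $R=U_0/J=R_0+\Gamma t$, Eq. (2) gives $|U_2|\propto[\ln(\sqrt2R/ka)]^{3/2}$. Then $\Gamma\theta$ is asymptotically proportional to $R(\ln R)^{3/2}$. Inserting this in Eq. (5) gives the stated scaling $\Gamma/(\ln\Gamma)^{3/2}$.
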